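\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Five points and three triangles]{Five points in a $\mathrm{CAT}(0)$ space\\ and three Euclidean triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toyoda (2020) proved that a metric space with at most five points embeds isometrically into a $\CAT$ space exactly when it satisfies the $\boxtimes$-inequalities of Gromov and Sturm. Lebedeva and Petrunin (2021) found a shorter proof, based on the intrinsic curvature of convex spacelike hypersurfaces in Minkowski space. In this paper, we give an elementary proof, which consists of linear algebra and the gluing of at most three Euclidean triangles. It also shows that the target can always be taken to be the product of $\R^4$ and such a union of triangles.
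\end{abstract}

\maketitle

\section{Introduction}\label{intro-sec}

Among geodesic spaces, the $\CAT$ spaces can be recognized from the distances within quadruples of points. Recognizing their subsets, which need not contain any geodesics, is a harder problem, raised by Gromov \cite[\S15]{Gr}. The basic necessary condition is the following one, due to Gromov \cite{Gr} and Sturm \cite{St}.

\begin{definition}
The {\em $\boxtimes$-inequalities} for a metric space $(X,d_X)$ are the inequalities
\begin{multline}\label{box-ineq}
0\leq (1-t)(1-s)d_X(x,y)^2+t(1-s)d_X(y,z)^2+ts\,d_X(z,w)^2\\
+(1-t)s\,d_X(w,x)^2-t(1-t)d_X(x,z)^2-s(1-s)d_X(y,w)^2,
\end{multline}
where $x,y,z,w$ range over $X$ and $s,t$ range over $[0,1]$.
\end{definition}

Toyoda showed that there is no further obstruction on five points.

\begin{theorem}[Toyoda \cite{To}]\label{main-th}
For a metric space $X$ with at most five points, the $\boxtimes$-inequalities are necessary and sufficient for the existence of an isometric embedding of $X$ into a $\CAT$ space.
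\end{theorem}

The analogous statement for six points is false; see \cite{LP1}, and see \cite{LP3} for recent results on larger sets. The purpose of this paper is to give a simple proof of Theorem \ref{main-th}. We obtain the sufficiency in the following more precise form.

\begin{theorem}\label{product-th}
Let $X$ be a metric space with at most five points that satisfies the $\boxtimes$-inequalities. Then $X$ embeds isometrically into $\R^4\times Y$, where $Y$ is a $\CAT$ space glued from at most three (possibly degenerate) Euclidean triangles along sides or at a vertex.
\end{theorem}

\subsection{Earlier proofs}
The proof in \cite{To} uses a duality theorem of Andoni, Naor and Neiman to reduce the problem to one comparison condition for each graph on five vertices. These conditions are then verified through a long case analysis, with the help of a non-geodesic majorization theorem and the Lang--Schroeder extension theorem.

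The simplest earlier proof known to us, and the closest to ours, is that of Lebedeva and Petrunin \cite{LP1}. They place the five points at the vertices of a simplex in $\R^4$ or in Minkowski space $\R^{3,1}$. In the latter case they use a classification of five-point arrays in $\R^3$ to find a spacelike side of the simplex that contains all its edges. It remains to know that this side is $\CAT$ and that the edges are geodesics in it. They attribute this fact to Milka, and sketch a proof using smooth approximation, the Gauss formula, Liberman's lemma, the Cartan--Hadamard theorem and a separate treatment of lightlike segments.

The proof below needs neither the theorem on spacelike hypersurfaces nor the classification of arrays. The only results on $\CAT$ spaces that it quotes are the three textbook facts listed in Section \ref{prelim-sec}. The target spaces are different as well: the one in \cite{LP1} is a subcomplex of a $4$-simplex, and we do not reprove that refinement.

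\subsection{The method and its sources}
We encode the squared distances by a quadratic form on a four-dimensional space, and subtract from it as large a positive semidefinite form as the $\boxtimes$-inequalities allow. The subtracted part gives the factor $\R^4$. The remainder turns four linearly independent $\boxtimes$-inequalities into equalities. Counting signs shows that these equalities follow one of three patterns, and each pattern tells us how to glue the triangles.

Several ingredients come from earlier work. The quadratic form is the associated form of Petrunin \cite{Pe}. Lemma \ref{two-triangles-lemma} is the familiar $(2+2)$-point comparison, together with its equality case. Lemma \ref{cone-lemma} restates observations of \cite{LP1} on the timelike cone, with a shorter proof. Passing to extremal forms and studying their equality cases is the strategy used in \cite{LP2} for nonnegative curvature. As we recall it, the treatment of four points in \cite[4.2]{LPZ} also splits off a Euclidean factor, and we claim no novelty for that idea. Lemma \ref{subtract-lemma} is the analogue of a lemma of Hildebrand on copositive matrices \cite[Lemma 4.3]{Hi}. The unions of triangles that we use appear as comparison spaces in \cite[Section 6]{To}. The new step is Proposition \ref{patterns-prop}, which implies that these spaces reproduce all ten distances exactly once the Euclidean factor has been removed.

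\subsection{Organization of the paper}
Section \ref{prelim-sec} lists the facts that we quote. Section \ref{form-sec} translates the $\boxtimes$-inequalities into the language of quadratic forms. We split off the Euclidean factor in Section \ref{split-sec}, and find the three patterns in Section \ref{patterns-sec}. In Section \ref{five-point-sec}, we glue the triangles and prove both theorems.

\section{Preliminaries}\label{prelim-sec}

A geodesic metric space $(Y,d_Y)$ is {\em $\CAT$} if
\begin{equation}\label{CAT-ineq}
d_Y(p,q)^2\leq(1-t)d_Y(x,q)^2+t\,d_Y(z,q)^2-t(1-t)d_Y(x,z)^2
\end{equation}
whenever $x,z,q\in Y$, $t\in[0,1]$, and $p$ lies on a geodesic from $x$ to $z$ with $d_Y(x,p)=t\,d_Y(x,z)$. Convex subsets of Euclidean spaces are examples. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The product of two $\CAT$ spaces, in which squared distances are added, is $\CAT$ \cite[II.1.15]{BH}.
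\item[(F2)] Every local geodesic in a $\CAT$ space is a geodesic \cite[II.1.4]{BH}.
\item[(F3)] If two $\CAT$ spaces $Y_1$ and $Y_2$ are glued along a common geodesic segment $I$, possibly a point, then the resulting space is $\CAT$. It contains $Y_1$ and $Y_2$ isometrically, and the distance from $y_1\in Y_1$ to $y_2\in Y_2$ is $\min_{q\in I}\big(d_{Y_1}(y_1,q)+d_{Y_2}(q,y_2)\big)$. This is a special case of Reshetnyak's gluing theorem \cite[I.5.24, II.11.1]{BH}.
\end{enumerate}

\section{Quadratic forms and comparison triangles}\label{form-sec}

In this section, we express the $\boxtimes$-inequalities as the nonnegativity of a quadratic form on a cone, and interpret the case of equality.

Let $e_1,\ldots,e_5$ be the standard basis of $\R^5$, and let
\[
V=\{v\in\R^5 : v_1+\cdots+v_5=0\}.
\]
For $v\in V$, put $P(v)=\{i:v_i>0\}$, $N(v)=\{i:v_i<0\}$ and $\supp v=P(v)\cup N(v)$. Both $P(v)$ and $N(v)$ are nonempty when $v\neq0$. Define
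\[
Q=\{v\in V:|P(v)|\leq2,\ |N(v)|\leq2\},\qquad U=\{v\in V:|P(v)|\geq3\}.
\]
The set $U$ is open in $V$. A vector with five coordinates cannot have three positive and three negative ones, so we have a partition
\begin{equation}\label{partition-eq}
V=Q\sqcup U\sqcup(-U).
\end{equation}

\begin{definition}
A quadratic form $W$ on $V$ is {\em admissible} if $W\geq0$ on $Q$. A {\em zero} of $W$ is a vector $v\in Q\setminus\{0\}$ with $W(v)=0$. Points $y_1,\ldots,y_5$ of a metric space $Y$, not necessarily distinct, {\em realize} $W$ if $d_Y(y_i,y_j)^2=W(e_i-e_j)$ for all $i,j$.
\end{definition}

We write $W(u,v)$ for the symmetric bilinear form with $W(v,v)=W(v)$. By polarization, $W$ is determined linearly by the ten numbers $W(e_i-e_j)$.

Any points $x_1,\ldots,x_5$ of a metric space $X$ realize the form
\begin{equation}\label{form-eq}
W_X(v)=-\sum_{i<j}v_iv_j\,d_X(x_i,x_j)^2 .
\end{equation}
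Each vector of $Q$ is a nonnegative multiple of a vector
\[
(1-t)e_i+te_j-(1-s)e_k-se_l
\]
with $i,j,k,l$ distinct and $s,t\in[0,1]$. The value of $W_X$ at this vector is the right-hand side of \eqref{box-ineq} for $(x,y,z,w)=(x_i,x_k,x_j,x_l)$. Hence $W_X$ is admissible if $X$ satisfies the $\boxtimes$-inequalities.

Now let $W$ be any admissible form. We write $\|v\|=\sqrt{W(v)}$ for $v\in Q$, and $d_{ij}=\|e_i-e_j\|$. The vectors of $V$ supported on three given indices $i,j,k$ form a plane contained in $Q$, so $W$ is positive semidefinite on this plane. Equip the convex hull of $e_i,e_j,e_k$ with the distance $\|p-q\|$, and identify points at distance zero. The result is a possibly degenerate Euclidean triangle with sides $d_{ij},d_{jk},d_{ki}$, which we denote by $T_{ijk}$.

\begin{lemma}\label{two-triangles-lemma}
Let $W$ be admissible, and let $i,j,k,l$ be distinct. Then
\[
d_{ij}\leq\|e_i-q\|+\|e_j-q\|
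\]
for every $q$ in the segment $[e_k,e_l]$. If $v$ is a zero with $P(v)=\{i,j\}$ and $N(v)\subseteq\{k,l\}$, then equality holds for $q=(v_ke_k+v_le_l)/(v_k+v_l)$.
\end{lemma}

\begin{proof}
Put $a=e_i-q$ and $b=e_j-q$, so that $2W(a,b)=\|a\|^2+\|b\|^2-d_{ij}^2$. For $\alpha,\beta>0$ we have $\alpha a+\beta b\in Q$, and therefore
\[
0\leq W(\alpha a+\beta b)=\big(\alpha\|a\|-\beta\|b\|\big)^2+\alpha\beta\Big(\big(\|a\|+\|b\|\big)^2-d_{ij}^2\Big).
\]
Subject to $\alpha\beta=1$, the first term on the right has infimum $0$. This proves the inequality, and shows that both terms are always nonnegative. In the second assertion $v=v_ia+v_jb$, so both terms vanish for $(\alpha,\beta)=(v_i,v_j)$.
\end{proof}

\section{Splitting off a Euclidean factor}\label{split-sec}

In this section, we reduce the problem to forms whose zeros span $V$.

\begin{lemma}\label{subtract-lemma}
Let $W$ be admissible, and let $\ell$ be a linear functional on $V$ that vanishes at every zero of $W$. Then $W-\varepsilon\ell^2$ is admissible for some $\varepsilon>0$.
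\end{lemma}

\begin{proof}
For $v\in Q$, consider the closed convex cone
\[
K(v)=\{u\in V:P(u)\subseteq P(v),\ N(u)\subseteq N(v)\}\subseteq Q.
\]
There are finitely many such cones. By compactness, we can choose $\varepsilon>0$ so that $W\geq\varepsilon\ell^2$ on each of them that contains no zero.

We prove $W(v)\geq\varepsilon\ell(v)^2$ for all $v\in Q$ by induction on $|\supp v|$. By the choice of $\varepsilon$, we may assume that $K(v)$ contains a zero $z$. Let $t=\min_{i\in\supp z}v_i/z_i>0$. Then $u=v-tz$ lies in $K(v)$ and has smaller support than $v$. For every $s\geq0$ we have $u+sz\in K(v)$, and so
\[
0\leq W(u+sz)=W(u)+2sW(u,z).
\]
This forces $W(u,z)\geq0$. Taking $s=t$, we get $W(v)\geq W(u)\geq\varepsilon\ell(u)^2=\varepsilon\ell(v)^2$.
\end{proof}

\begin{proposition}\label{split-prop}
Every admissible form $W_0$ can be written as $E+W$, where $E$ is positive semidefinite and $W$ is an admissible form whose zeros span $V$.
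\end{proposition}

\begin{proof}
Consider the positive semidefinite forms $E$ for which $W_0-E$ is admissible. They form a closed set containing $0$, which is bounded because $0\leq E(e_i-e_j)\leq W_0(e_i-e_j)$. Choose $E$ in this set maximizing $\sum_{i<j}E(e_i-e_j)$, and put $W=W_0-E$. If a functional $\ell\neq0$ vanished at all zeros of $W$, then Lemma \ref{subtract-lemma} would allow us to replace $E$ by $E+\varepsilon\ell^2$, which increases the sum.
\end{proof}

\section{Forms whose zeros span $V$}\label{patterns-sec}

In this section, we determine the sign patterns of a basis consisting of zeros. The first lemma lets us choose consistently between a zero and its negative.

\begin{lemma}\label{cone-lemma}
Let $W$ be admissible and not positive semidefinite. Then there is a convex cone $C\subseteq Q\cup U$ such that $C\cup(-C)=\{v\in V:W(v)\leq0\}$.
\end{lemma}

\begin{proof}
Choose $w$ with $W(w)=-1$. Since $w\notin Q$, we may assume that $w\in U$. Put
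\[
C=\{v\in V:W(v)\leq0,\ W(v,w)\leq0\},
\]
so that $C\cup(-C)=\{W\leq0\}$. If $v\in C$, then $W$ is negative on the ray $\{v+tw:t>0\}$, so this ray misses $Q$. The ray is connected, and it lies in $U$ for large $t$. By \eqref{partition-eq}, it lies entirely in $U$. Since $-U$ is open, we conclude that $v\notin-U$. Thus $C\subseteq Q\cup U$.

If $W(x,w)=0$ and $W(x)<0$, then $x\in C\cap(-C)\subseteq Q$, which is impossible. Hence $\sqrt W$ is a seminorm on $w^\perp=\{x\in V:W(x,w)=0\}$, and
\[
C=\{x+tw:x\in w^\perp,\ \sqrt{W(x)}\leq t\}
\]
is convex.
\end{proof}

\begin{proposition}\label{patterns-prop}
Let $W$ be an admissible form whose zeros span $V$. Then, after a permutation of the indices, one of the following holds.
\begin{enumerate}
\item[$(\mathrm a)$] There are $t_1,\ldots,t_4\in\R$ such that $d_{ij}=|t_i-t_j|$ for all $i,j\leq4$.
\item[$(\mathrm b)$] For all distinct $i,j\in\{3,4,5\}$, there is a zero $v$ with $P(v)=\{i,j\}$ and $N(v)\subseteq\{1,2\}$.
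\item[$(\mathrm c)$] For all $i\in\{2,3\}$ and $j\in\{4,5\}$, there is a zero $v$ with $P(v)=\{i,j\}$ and $N(v)=\{1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (a) fails for every ordering of the indices; in particular, $W\neq0$. Let $B$ be a basis of $V$ consisting of zeros. A nonzero positive semidefinite form cannot vanish on a basis, so Lemma \ref{cone-lemma} applies. After changing signs, we have $B\subseteq C$. By convexity, $v+tu\in C\subseteq Q\cup U$ for all $u,v\in B$ and $t>0$.

\smallskip
\textsc{Step 1}: {\em If $u,v\in B$ are distinct and $u_m=v_m=0$ for some $m$, then $v+tu\in U$ for all $t>0$.}

Otherwise $v+tu\in C\cap Q$ for some $t>0$, so $0=W(v+tu)=2tW(u,v)$. Then $W$ vanishes on the plane spanned by $u$ and $v$, and therefore its restriction to the three-dimensional space $V_m=\{x\in V:x_m=0\}$ is degenerate. Take a vector $z\neq0$ in the kernel of this restriction, and an index $i$ with $z_i\neq0$. For every $x\in V_m$, the vector $x-(x_i/z_i)z$ is supported on three indices, so
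\[
W(x)=W\big(x-(x_i/z_i)z\big)\geq0.
\]
Thus $W|_{V_m}$ is positive semidefinite and vanishes on a plane, so it is the square of a linear functional $\ell$. Then $d_{jk}=|\ell(e_j-e_k)|$ for all $j,k\neq m$. This gives (a), contrary to our assumption.

\smallskip
\textsc{Step 2}: {\em Any distinct $u,v\in B$ satisfy}
\begin{equation}\label{count-ineq}
|P(v)|+|P(u)\setminus\supp v|\geq3.
\end{equation}

For small $t>0$, the left-hand side equals $|P(v+tu)|$, and the support of $v+tu$ is $\supp u\cup\supp v$. If \eqref{count-ineq} failed, then $v+tu$ would lie in $Q$, and so would have a vanishing coordinate. Both $u$ and $v$ would vanish in that coordinate, contradicting Step 1.

\smallskip
By \eqref{count-ineq}, we have $P(u)\not\subseteq\supp v$ for distinct $u,v\in B$. In particular, the four sets $P(v)$, $v\in B$, are distinct. Let $G$ be the graph on $\{1,\ldots,5\}$ whose edges are those of these sets that have two elements. The same non-inclusion shows that, for $v\in B$,
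\begin{equation}\label{adjacent-eq}
\text{no vertex of $N(v)$ is adjacent in $G$ to a vertex of $P(v)$.}
\end{equation}

\smallskip
\textsc{Step 3}: {\em The graph $G$ contains a cycle.}

Suppose first that $|P(v)|=1$ for some $v\in B$. By \eqref{count-ineq}, the other three sets $P(u)$ are two-element subsets of the complement of $\supp v$. This complement has at most three elements, so these sets form a triangle.

Otherwise $G$ has five vertices and four edges. Suppose that it has no cycle, so that it is a tree. A tree of diameter at most three has an edge such that every other vertex is adjacent to one of its ends. This is ruled out by \eqref{adjacent-eq}, because the sets $N(v)$ are nonempty. Hence $G$ is a path, say with consecutive vertices $1,2,3,4,5$. Take $u,v\in B$ with $P(u)=\{1,2\}$ and $P(v)=\{4,5\}$. Then $u_3=v_3=0$ by \eqref{adjacent-eq}. Since $u_1+u_2>0>v_1+v_2$, there is $t>0$ such that $x=v+tu$ satisfies $x_1+x_2=0$. As $x_3=0$, we also have $x_4+x_5=0$. Thus $x$ has at most two positive coordinates, contradicting Step 1.

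\smallskip
Since $G$ has at most four edges, the cycle has length three or four. In the first case, label its vertices $3,4,5$; then \eqref{adjacent-eq} gives (b). In the second case, label its vertices $2,4,3,5$ in cyclic order; then \eqref{adjacent-eq} gives (c).
\end{proof}

\section{Five points in a $\mathrm{CAT}(0)$ space}\label{five-point-sec}

In this section, we construct a space for each of the three patterns, and deduce the theorems.

\begin{proposition}\label{gluing-prop}
An admissible form $W$ whose zeros span $V$ is realized in a $\CAT$ space $Y$ glued from at most three of the triangles $T_{ijk}$ along sides or at a vertex.
\end{proposition}

\begin{proof}
We follow the cases of Proposition \ref{patterns-prop}. In each case, $y_i$ denotes the point of $Y$ represented by $e_i$. By (F3), the space $Y$ will be $\CAT$, and $d_Y(y_i,y_j)=d_{ij}$ will hold whenever $i$ and $j$ belong to a common triangle. Only the other pairs have to be checked.

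\smallskip
\textsc{Case} (a). If $t_i=t_j$, then $d_{i5}=d_{j5}$ by the triangle inequality in $T_{ij5}$, so one point can serve for both indices. We may therefore discard repetitions and relabel so that $t_1<\cdots<t_m$, where $m\leq4$. If $m\leq2$, a single triangle suffices. Otherwise, glue $T_{125}$ to $T_{235}$ along $[e_2,e_5]$, and if $m=4$, attach $T_{345}$ along $[e_3,e_5]$. For $1<i<m$, (F3) and Lemma \ref{two-triangles-lemma} give
\[
d_Y(y_{i-1},y_{i+1})=\min_{q\in[e_i,e_5]}\big(\|e_{i-1}-q\|+\|e_{i+1}-q\|\big)\geq t_{i+1}-t_{i-1}.
\]
The right-hand side is the length of the broken line $y_{i-1}y_iy_{i+1}$. Hence the broken line $y_1\cdots y_m$ is a local geodesic, and by (F2) it is a geodesic. Thus $d_Y(y_i,y_j)=|t_i-t_j|=d_{ij}$ for all $i,j\leq m$.

\smallskip
\textsc{Case} (b). Glue $T_{123}$, $T_{124}$ and $T_{125}$ along their common side $[e_1,e_2]$. For distinct $i,j\in\{3,4,5\}$, (F3) and the two assertions of Lemma \ref{two-triangles-lemma} give
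\[
d_Y(y_i,y_j)=\min_{q\in[e_1,e_2]}\big(\|e_i-q\|+\|e_j-q\|\big)=d_{ij}.
\]

\smallskip
\textsc{Case} (c). Glue $T_{123}$ and $T_{145}$ at the vertex $e_1$. For $i\in\{2,3\}$ and $j\in\{4,5\}$, equality holds in Lemma \ref{two-triangles-lemma} with $q=e_1$, so $d_Y(y_i,y_j)=d_{i1}+d_{1j}=d_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product-th}]
We may assume that $X$ is nonempty. List its points as $x_1,\ldots,x_5$, with repetitions if necessary. The form $W_X$ in \eqref{form-eq} is admissible, so we can write $W_X=E+W$ as in Proposition \ref{split-prop}. Since $E$ is positive semidefinite and $\dim V=4$, there is a linear map $L:V\to\R^4$ such that $E(v)$ is the squared Euclidean length of $Lv$. The points $p_i=L(e_i-e_1)$ realize $E$. Let $y_1,\ldots,y_5\in Y$ realize $W$ as in Proposition \ref{gluing-prop}. The squared distance between $(p_i,y_i)$ and $(p_j,y_j)$ in $\R^4\times Y$ is
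\[
E(e_i-e_j)+W(e_i-e_j)=d_X(x_i,x_j)^2.
\]
Hence $x_i\mapsto(p_i,y_i)$ is a well-defined isometric embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-th}]
Sufficiency follows from Theorem \ref{product-th} and (F1). For necessity, we recall the standard argument. Let $x,y,z,w$ be points of a $\CAT$ space $(Y,d_Y)$, and let $s,t\in[0,1]$. Let $p$ be the point at fraction $t$ of the geodesic from $x$ to $z$, and let $q$ be the point at fraction $s$ of the geodesic from $y$ to $w$. By \eqref{CAT-ineq},
\[
0\leq(1-t)d_Y(x,q)^2+t\,d_Y(z,q)^2-t(1-t)d_Y(x,z)^2,
\]
and for $r\in\{x,z\}$,
\[
d_Y(r,q)^2\leq(1-s)d_Y(r,y)^2+s\,d_Y(r,w)^2-s(1-s)d_Y(y,w)^2.
\]
Substituting the latter two inequalities into the former gives \eqref{box-ineq}.
\end{proof}

\end{document}
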